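\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A Schanuel type property of divergent power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every divergent power series $h$ satisfies an analogue of Ax's theorem on the exponential function, with convergent relations in place of polynomial ones. If the leading terms of the formal series $y_1,\dots,y_k$ avoid an explicit resonance, then an analytic germ that contains $(y_1,\dots,y_k,h(y_1),\dots,h(y_k))$ has dimension at least $k$ plus the Jacobian rank of $y$. A similar inequality holds for arbitrary systems of divergent series. As applications we obtain convergence theorems of Osgood-Hartogs type and a convergence criterion for nonlinear functional equations.
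\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The convergence of a formal power series can be tested on curves. The basic result is due to P.~Lelong \cite{Le}: a series in two variables converges if its restrictions to a set of lines of positive capacity do. Statements of this kind are said to be of Osgood-Hartogs type. B.~L.~Fridman and D.~Ma found one in which the test curve is itself a formal series whose convergence is in question. We recall it, together with a classical theorem from a different subject.

The Fridman-Ma theorem \cite[Theorem 1.2]{FM}. Let $g(x,y)$ be a formal series that depends on $y$, let $h(x)$ be a formal series with $h(0)=0$, and let $\sigma,\tau$ be positive integers. If $g(s^\sigma x,s^\tau h(x))$ converges for all $s$ in a closed set of positive capacity, then $h$ converges.

Ax's theorem \cite{Ax}. Let $y_1,\dots,y_k\in\CC[[z_1,\dots,z_n]]$ have no constant terms and be linearly independent over the rationals. Then the field generated over $\CC$ by the $y_i$ and the $e^{y_i}$ has transcendence degree at least $k+\rank(\partial y/\partial z)$.

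The first theorem says that one fixed series $g$ cannot remove the divergence of $h$ along many dilations. Behind it lies a general question. Which convergent relations can hold among the dilations of a divergent series, or among its compositions with other formal series? The second theorem answers the corresponding question for the exponential function and polynomial relations.

The articles that continue Lelong's work, among them those of A.~Sathaye \cite{Sa}, N.~Levenberg and R.~E.~Molzon \cite{LM}, Fridman, Ma and T.~S.~Neelon \cite{FMN}, and Ma and Neelon \cite{MN}, describe the sets of curves on which a single divergent series converges. Relations among several series have been studied for special classes. J.-P.~B\'ezivin \cite{Bz1} and J.-P.~Ramis \cite{Ra} found the growth of divergent solutions of linear $q$-difference equations; see \cite{CF} for upper bounds in the nonlinear case, and \cite{Bz2} for Mahler equations. The closest result to ours is the strong analytic transcendence theorem of J.-P.~Rolin, F.~Sanz and R.~Sch\"afke \cite{RSS} (see also \cite{LSS}). They prove that the compositions of $h$ with certain polynomials satisfy no convergent relation, provided that $h$ solves a differential system with suitable eigenvalues and non-zero Stokes coefficients.

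In this article we show that divergence alone implies an inequality of Ax's form. Let $h$ be any divergent series, and let $y_1,\dots,y_k$ be formal series, convergent or not. We prove that an analytic germ containing $(y,h(y))$ has dimension at least $k+\rank(\partial y/\partial z)$, unless the leading terms of two of the $y_i$ are proportional with a ratio whose modulus is an integer power of
$$q(h)=\limsup_{n\to\infty}|h_n|^{2/n^2}.$$
(For the precise statement see Theorem~\ref{T1}.) No equation, summability property or growth bound is assumed for $h$. Theorem~\ref{T2} treats arbitrary systems of series, for which the exceptional moduli form a countable group. Theorem~\ref{T3} is devoted to rotations. Section~2 contains applications, including a version of Lelong's theorem in which the restrictions to several lines are only assumed to satisfy some convergent relation.

Our inequality concerns series $h$ of one variable. It does not cover leading terms of equal order and modulus, where relations do occur (see Section~3). In particular it does not contain the theorem of \cite{RSS}, which allows some such arguments for the special series considered there.

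\section{On the analytic relations between divergent series}

Let $\mm=t\,\CC[[t]]$ and $z=(z_1,\dots,z_n)$. Braces, as in $\CC\{z\}$, denote convergent series. The coefficient of $t^n$ in a tuple $g$ of series is written $g_n$, and $|\cdot|$ is the maximum norm. The lowest non-zero homogeneous part of $y\in\CC[[z]]$ is written $y^*$.

Let $u=(u_1,\dots,u_N)$ be a tuple in $\CC[[z]]$ with $u(0)=0$. Its entries are {\it analytically independent} if $F(z,u(z))\ne0$ for every non-zero $F\in\CC\{z,U_1,\dots,U_N\}$. We denote by $\dim u$ the dimension of the smallest analytic germ containing $u$, that is, the Krull dimension of $\CC\{U\}/\{F:F(u)=0\}$.

For a tuple $g$ in $\mm$, let $\rho(g)$ be the least $d$ such that $g=F(t,w(t))$ with $F$ convergent and $w\in\mm^d$. A single series has $\rho=0$ if it converges and $\rho=1$ if it diverges. For a divergent $h\in\mm$ we have $1\le q(h)\le\infty$. We set
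$$\Lambda(h)=\{q(h)^m:m\in\ZZ\}\ \text{ if } q(h)<\infty,\qquad \Lambda(h)=\{1\}\ \text{ if } q(h)=\infty.$$
In particular $\Lambda(h)=\{1\}$ for every divergent Gevrey series. The main theorems are the following.

\begin{Theorem}\label{T1}
Let $h\in\mm$ be divergent, and let $y_1,\dots,y_k\in\CC[[z]]$ be non-zero series without constant terms. Suppose that no quotient $y_i^*/y_j^*$, $i\ne j$, is a constant with modulus in $\Lambda(h)$. Then at least $k$ entries of
$$u=(y_1,\dots,y_k,h(y_1),\dots,h(y_k))$$
are analytically independent, and $\dim u\ge k+\rank(\partial y/\partial z)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $g_1,\dots,g_k$ be tuples in $\mm$, and let $D=\sum\rho(g_i)$. There is a countable subgroup $\Lambda$ of $(0,\infty)$, depending only on these tuples, with the following property. Let $y_1,\dots,y_k\in\CC[[z]]$ be non-zero series of orders $m_i\ge1$. Suppose that no quotient $(y_i^*)^{m_j}/(y_j^*)^{m_i}$, $i\ne j$, is a constant with modulus in $\Lambda$. Then at least $D$ entries of
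$$u=(y_1,\dots,y_k,g_1(y_1),\dots,g_k(y_k))$$
are analytically independent, and $\dim u\ge D+\rank(\partial y/\partial z)$.
\end{Theorem}

The examples in Section~3 show that the exceptional groups are needed. The proofs rest on a dichotomy. If there are too many relations, then either they can be deformed to a simpler counterexample, or one of the series is an implicit function of the others. Estimates of coefficients exclude the second case. We first prove the auxiliary results.

\medskip

Let $\PP$ be the algebraically closed field of formal Puiseux series $u=\sum u_\alpha x^\alpha$, with the topology given by the order $\ord$. Its elements with finitely many terms are called {\it polynomials}; they are dense. We write $\xi=x^{1/\mu}$, where the integer $\mu$ is increased whenever necessary.

A {\it germ} at $w\in\PP^d$ is a series $\Phi(v)=\sum c_\beta(v-w)^\beta$ whose coefficients lie in one field $\CC((\xi))$ and satisfy $\ord c_\beta\ge-C(|\beta|+1)$ for some $C\ge1$. We call $C$ a {\it size} of $\Phi$. These are the usual analytic germs over the complete fields $\CC((\xi))$. They define functions near $w$, they obey the implicit function theorem, and they form a ring $\cA_w$. The size of a sum, product or composite is bounded in terms of the sizes of its constituents. An element of $\CC[[t]]$ is a germ of size $1$ at each point of positive order.

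Let $L>C$ be an integer and let $p$ be a tuple of polynomials with $\ord(w-p)>L$. Then $\Phi(p+x^LW)\in x^{-M}\CC[[\xi,W]]$ for some integer $M\ge0$. We call $\Phi$ {\it convergent} if this series lies in $x^{-M}\CC\{\xi,W\}$ for some such $L$ and $p$. It then does so for every larger $L$ and every corresponding $p$. Convergent germs are closed under sums, products, derivatives and composition, and they remain convergent at nearby points.

\begin{Lemma}\label{L1}
Let $\Phi(v,\zeta)$ be a $d$-tuple of germs of size $C$ that vanish at $(v^0,\zeta^0)\in\PP^d\times\PP^{d'}$, with $\ord(\partial_v\Phi(v^0,\zeta^0)-I)>0$. Let $L>3C$ be an integer, and let $p,p'$ be tuples of polynomials such that $v^0-p$ and $\zeta^0-p'$ have order greater than $3L$. Then
\begin{equation}\label{normal}
x^{-L}\Phi(p+x^LW,\,p'+x^{2L}T)=W-\xi\Psi(\xi,W,T)
\end{equation}
with $\Psi\in\CC[[\xi,W,T]]^d$. Consequently the implicit and inverse function theorems hold in the class of convergent germs.
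\end{Lemma}

\begin{proof}
Expand $\Phi$ at $(v^0,\zeta^0)$. The term linear in $v$ contributes $W$ plus terms of positive order. The term linear in $\zeta$ contributes order at least $L-2C>0$. The terms of degree $s\ge2$ contribute order at least $(s-1)L-(s+1)C>0$. This proves (\ref{normal}).

Now let $\Phi$ be convergent, with $\partial_v\Phi(v^0,\zeta^0)$ invertible. After multiplication by a matrix of polynomials close to the inverse matrix, $\Phi$ satisfies the hypothesis. For large $L$ the series $\Psi$ converges, and the holomorphic implicit function theorem applies to $W=\xi\Psi$.
\end{proof}

A tuple $w$ in $\PP$ {\it generates} a tuple $u$ if $u=\Phi(w)$ for convergent germs $\Phi$ at $w$. Let $\rho(u)$ be the least length of a tuple generating $u$. We call $u$ {\it free} if no non-zero convergent germ at $u$ takes the value $0$ at $u$. Closure operators of this kind are familiar in model theory; compare \cite{Wi}.

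\begin{Lemma}\label{L2}
{\rm(a)} Every tuple is generated by a free subtuple. In particular, a divergent series is free.

{\rm(b)} If $u$ generates a free tuple $h$ of length $d$, then $u$ is generated by $(h,w)$ for some $w$ of length $\rho(u)-d$. Hence the subtuple in {\rm(a)} has length $\rho(u)$.

{\rm(c)} The substitutions $x\mapsto x^\kappa$, with $\kappa$ positive and rational, preserve $\rho$. If $y$ is a non-zero entry of $u$ of positive order, then re-expanding $u$ in powers of $y$ does not increase $\rho(u)$.

{\rm(d)} For tuples in $x\CC[[x]]$ the two definitions of $\rho$ agree.
\end{Lemma}

\begin{proof}
(a) If a non-zero convergent germ vanishes at $u$, then it or one of its derivatives vanishes at $u$ with non-zero differential. By Lemma~\ref{L1}, one entry of $u$ is generated by the others. Remove this entry and repeat.

(b) Let $v$ generate $u$ and have length $\rho(u)$. Write $h=\Phi(v)$, and let $s$ be the rank of $\Phi'(v)$. After reordering, the inverse function theorem allows us to replace $v_1,\dots,v_s$ by $h_1,\dots,h_s$, so that $\Phi_1,\dots,\Phi_s$ become coordinate functions. Then $\partial\Phi/\partial v_i$ vanishes at $v$ for $i>s$. The tuple $v$ has minimal length, so it is free by (a), and these derivatives vanish identically. Thus $h_1,\dots,h_s$ generate $h$. Since $h$ is free, $s=d$.

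(c) The first assertion is clear. By it we may assume that $u=x^{-M}F(x,W(x))$, where $F$ converges and $W(x)\in(x\CC[[x]])^{\rho(u)}$. If $L$ is large, the component that gives $y$ has the form $ax^m(1+xU(x,W))$ with $U$ convergent. The equation $s=a^{1/m}x(1+xU(x,W))^{1/m}$ has a solution $x=sX(s,W)$, where $X$ is a convergent unit. So $u$, as a series in $s=y^{1/m}$, is generated by the re-expansion of $W$.

(d) By (a) and (b), $u$ is generated by a subtuple of length $\rho(u)$. Hence $u=x^{-M}F(\xi,W(x))$ with $F$ convergent and $W(x)\in(x\CC[[x]])^{\rho(u)}$. On averaging over the conjugates of $\xi$ we may assume that $F\in\CC\{x,W\}$. Let $W_0$ be the part of $W(x)$ of degree at most $M$. Then $F(x,W_0+x^MW')$ is divisible by $x^M$ in $\CC\{x,W'\}$, which gives a representation as in the first definition. The opposite inequality is obvious.
\end{proof}

An {\it arc} at $w$ is a tuple $\gamma$ of germs at $0\in\PP$ with $\gamma(0)=w$. A common zero $w$ of a family of germs is {\it isolated} if the ideal they generate in $\cA_w$ contains a power of the maximal ideal. The next lemma collects standard facts of local analytic geometry over complete valued fields; see \cite{Ab,GR}.

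\begin{Lemma}\label{L3}
{\rm(a)} The ring $\cA_w$ is Noetherian. A zero $w$ of a family of germs is isolated if and only if the family vanishes on no non-constant arc at $w$.

{\rm(b)} If $\gamma$ is a non-constant arc, then $\gamma(\tau)$ has a polynomial entry for some arbitrarily small values of $\tau$.

{\rm(c)} Let $E$ be a tuple of germs at $(h,w)$ such that $w$ is an isolated zero of $E(h,\cdot)$. Let $I$ be the kernel of $\cA_h\to\cA_{(h,w)}/(E)$, and suppose that $I$ vanishes on an arc $\gamma$ at $h$. Then for small $\tau$ there are solutions $w'$ of $E(\gamma(\tau),w')=0$ that tend to $w$ as $\tau\to0$.
\end{Lemma}

\begin{proof}
Weierstrass division holds over each $\CC((\xi))$, hence in $\cA_w$. This gives the Noetherian property. Arcs are obtained by normalizing one-dimensional quotients.

A non-constant germ in one variable has the form $c_0+c_1\tau^m$ in a suitable coordinate. It is therefore an open map, which gives (b).

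In (c), the ring $B=\cA_{(h,w)}/(E)$ is a finite $\cA_h$-module by the Weierstrass theorem. Its Fitting ideal lies in $I$, and so vanishes on $\gamma$. Hence the pull-back of $B$ by $\gamma$, which is $\cA_{(0,w)}/(E(\gamma(\tau),\cdot))$, does not have finite length. By (a), $E(\gamma(\tau),\cdot)$ vanishes on a non-constant arc at $(0,w)$. The $\tau$-component of this arc is non-constant because $w$ is isolated, and hence it is open.
\end{proof}

\begin{Definition}
Consider finitely many pairs $(f_j,y_j)$, where $f_j$ is a tuple in $\mm$ and $y_j\in\PP$ is non-zero of order at least $1$. We write $a_j$ for the coefficient of $x$ in $y_j$. A tuple $u$ is {\it determined} by these pairs if $u$ is part of a tuple $v^0$ at which there are convergent germs $Y_j,Z_j$ such that $Y_j(v^0)=y_j$ and $v^0$ is an isolated zero of the germs $f_j\circ Y_j-Z_j$.
\end{Definition}

The following lemma describes the effect on $u$ of truncating the $f_j$ at degree $m$.

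\begin{Lemma}\label{L4}
Let $u$ be determined by the pairs $(f_j,y_j)$. There are an integer $J$ and tuples $u^{(m)}$ in $\CC((\xi))$, $J\le m\le\infty$, with $u^{(\infty)}=u$ and with the following properties.

{\rm(a)} Given numbers $b_j>|a_j|$, there is $r_0>0$ such that for all $0<r<r_0$, all $m$ and all $N\le\infty$, the inequalities
\begin{equation}\label{hyp}
|f_{j,n}|\,b_j^n\le r^{J-n}\qquad(\text{all } j,\ \ J<n\le\min(m,N+J))
\end{equation}
imply $|u^{(m)}_\alpha|\le r^{1-\alpha}$ for $J<\alpha\le N$.

{\rm(b)} There are matrices $P_j(n)$, polynomial in $n$ with coefficients in $\CC((\xi))$, such that
$$\ord\Big(u-u^{(m)}-\sum_j\sum_{n>m}P_j(n)f_{j,n}\,y_j^n\Big)\ge 2m-O(1).$$
\end{Lemma}

\begin{proof}
We first make the zero $v^0\in\PP^d$ non-degenerate. Let $\theta=t\,d/dt$. Let $R$ be the ring generated by the convergent germs at $v^0$ and the entries of all $(\theta^sf_j)\circ Y_j$. Since $1/Y_j$ is convergent, $R$ is closed under differentiation. Let $\mathfrak p$ be the set of elements of $R$ that vanish at $v^0$, and choose in $\mathfrak p$ a maximal family with independent differentials at $v^0$.

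Suppose that this family has fewer than $d$ members. Cramer's rule gives a vector field $X$ with coefficients in $R$, non-zero at $v^0$, that annihilates them. By maximality $X\mathfrak p\subset\mathfrak p$, so $X$ preserves the ideal $\mathfrak p\cA_{v^0}$. Take an affine function $\psi$ with $\psi(v^0)=0$ and $X\psi(v^0)\ne0$. As the zero is isolated, the ideal contains some $\psi^s$. But $X^s\psi^s$ does not vanish at $v^0$, a contradiction.

Thus, with $\phi_j=(\theta^sf_j)_{0\le s\le\sigma}$ for some $\sigma$, the point $v^0$ is a non-degenerate zero of a system of $d$ equations
$$G(v,\phi(Y(v)))=0.$$
Here $\phi(Y)$ stands for $(\phi_j(Y_j))_j$, and $G$ is a polynomial in its second argument whose coefficients are convergent germs. As in Lemma~\ref{L1}, we may assume that the Jacobian matrix of the system at $v^0$ differs from $I$ by a matrix of positive order.

Let $L$ be large and $J=3L$. Superscripts such as $\le J$ will denote truncations. Apply Lemma~\ref{L1} to
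$$\Phi(v,\zeta)=G(v,\phi^{\le J}(Y(v))+\zeta)$$
at $(v^0,\phi^{>J}(y))$, with $p=(v^0)^{\le J}$ and $p'=0$. This is possible because the size of $\Phi$ is bounded independently of $J$, and $\partial_v\Phi$ at this point tends to the above Jacobian matrix as $J\to\infty$. For large $L$ the series $\Psi$ converges, and
$$Y_j(p+x^LW)=x(a_j+\xi U_j(\xi,W))$$
with $U_j$ convergent. Fix such an $L$, and put
$$T_j^{(m)}(\xi,W)=\sum_{J<n\le m}\phi_{j,n}\,x^{n-2L}(a_j+\xi U_j(\xi,W))^n.$$
The equation
\begin{equation}\label{fixed}
W=\xi\Psi(\xi,W,T^{(m)}(\xi,W))
\end{equation}
has a unique solution $W^{(m)}$ in $\xi\CC[[\xi]]^d$. The tuple $v^{(m)}=p+x^LW^{(m)}$ solves $G(v,\phi^{\le m}(Y(v)))=0$, and $v^{(\infty)}=v^0$. Let $u^{(m)}$ be the part of $v^{(m)}$ that corresponds to $u$.

(a) On $\CC[[\xi]]$ the seminorms $\|w\|_\alpha=\sum_{\alpha'\le\alpha}|w_{\alpha'}|r^{\alpha'}$ are submultiplicative. Choose $\delta<1$ such that $\Psi$ and the $U_j$ converge absolutely on the closed polydisc of radius $\delta$, and choose $\kappa<1$ with $|a_j|<\kappa b_j$. Suppose that $\|W^{(m)}\|_\alpha\le\delta$ for some $\alpha<N$; this holds for $\alpha=0$. If $r$ is small, then $\|a_j+\xi U_j\|_\alpha\le\kappa b_j$ at $W=W^{(m)}$. By (\ref{hyp}),
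$$\|T_j^{(m)}\|_\alpha\le r^{J-2L}\sum_nn^\sigma\kappa^n\le\delta.$$
Now (\ref{fixed}) gives $\|W^{(m)}\|_{\alpha+1/\mu}=O(r^{1/\mu})\le\delta$. The smallness required of $r$ does not depend on $\alpha$, $m$ or $N$. By induction $\|W^{(m)}\|_N\le\delta$, and (a) follows.

(b) The order of $T^{(\infty)}-T^{(m)}$ exceeds $m-2L$, so (\ref{fixed}) gives $\ord(v^0-v^{(m)})>m-L$. Expand the identity $G(v^{(m)},(\phi-\phi^{>m})(Y(v^{(m)})))=0$ to first order at $v^0$. Up to terms of order at least $2m-O(1)$, we get $v^0-v^{(m)}=A\,\phi^{>m}(y)$, with a matrix $A$ that does not depend on $m$. Since $\phi_{j,n}=(n^sf_{j,n})_{s\le\sigma}$, this is (b).
\end{proof}

We apply this lemma first to series of slow growth and then to series of fast growth. In the next two lemmas the pairs have the form $(g_{i_j},y_j)$, where $g_1,\dots,g_k$ are fixed tuples in $\mm$ and the indices $i_j$ may repeat.

\begin{Lemma}\label{L5}
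Suppose that $g_1,\dots,g_k$ are not all convergent and that $\log^+|g_{i,n}|=o(n^2)$ for each $i$. There are numbers $\lambda_1,\dots,\lambda_k\ge0$, not all zero, with the following property. If $\lambda_i>0$, then $g_i(x)$ diverges, and it is not determined by any pairs $(g_{i_j},y_j)$ such that $\lambda_{i_j}|a_j|<\lambda_i$ for all $j$.
\end{Lemma}

\begin{proof}
Let $R_i(N)=\max(1,\max_{n\le N}|g_{i,n}|^{1/n})$ and $R=\max_iR_i$. Then $R(N)\to\infty$. The function $S=\sum\log R_i$ is non-decreasing and $S(N)=o(N)$. Hence there are $N_\nu\to\infty$ with $S(N_\nu+\nu)-S(N_\nu)<1/\nu$. On passing to a subsequence we may assume that the limits $\lambda_i=\lim R_i(N_\nu)/R(N_\nu)$ exist. Their maximum is $1$, and $R_i(N_\nu)\to\infty$ if $\lambda_i>0$.

Suppose that $g_i(x)$ is determined by pairs as in the statement. Choose $b_j>|a_j|$ and $0<\kappa<1$ with $\lambda_{i_j}b_j<\kappa\lambda_i$. Let $N=N_\nu$ and $r=1/R_i(N)$, with $\nu$ large. We verify (\ref{hyp}) for $m=\infty$.

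For $n\le N+J$ we have $|g_{i_j,n}|(b_jr)^n\le\kappa^n$. This is at most $r^J$ when $n\ge M\log(1/r)$, where $M=J/\log(1/\kappa)$. For $J<n<M\log(1/r)$, take $\epsilon$ with $\epsilon M=1/(2J+2)$. Then
$$|g_{i_j,n}|(b_jr)^n\le C_\epsilon e^{\epsilon n^2}r^n\le C_\epsilon r^{n(1-\epsilon M)}\le C_\epsilon r^{J+1/2}\le r^J.$$
By Lemma~\ref{L4}(a), $|g_{i,n}|r^n\le r<1$ for $J<n\le N$. But $|g_{i,n}|r^n=1$ for an index $n$ at which $R_i(N)$ is attained, and this index exceeds $J$ when $\nu$ is large.
\end{proof}

The next lemma is a variant of E.~A.~Bender's expansion \cite{Be} for rapidly divergent series (see also \cite{Bo}). Since the coefficients may be quite irregular here, it holds only along selected indices.

\begin{Lemma}\label{L6}
Let $\ell_n=\log\max_i|g_{i,n}|$, and suppose that $c=\limsup\ell_n/n^2>0$. There is an infinite set $\cN$ of positive integers such that the following holds as $n\to\infty$ in $\cN$.

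{\rm(a)} If $c<\infty$, then $\ell_{n+s}\le\ell_n+2csn+o(n)$ for each $s\in\ZZ$. If $c=\infty$, then $(\ell_{n+s}-\ell_n)/n\to-\infty$ for each integer $s<0$.

{\rm(b)} Let a series $u$ be determined by pairs $(g_{i_j},y_j)$. There are Laurent series $Q_j=\sum_\alpha Q_{j,\alpha}x^\alpha$ in $\xi$, whose coefficients are rows of complex polynomials in one variable, with $Q_j=0$ if $a_j=0$, such that
\begin{equation}\label{bender}
u_{n+\kappa}=\sum_j\sum_{s>-l}a_j^{n+s}\,Q_{j,\kappa-s}(n+s)\,g_{i_j,n+s}+O(e^{\ell_n-Bn})
\end{equation}
for every rational $\kappa$, every $B>0$, and every sufficiently large fixed integer $l$. The sum has finitely many terms.
\end{Lemma}

\begin{proof}
We choose $\cN$ so that (a) holds and, for some $c_0>0$,
\begin{equation}\label{record}
\ell_n\ge c_0n^2,\qquad \ell_\nu\le(\nu/n)^{3/2}\ell_n\quad(1\le\nu\le n,\ n\in\cN).
\end{equation}
If $c=\infty$, take $N$ with $\ell_N/N^2$ large, and let $n\le N$ maximize $\ell_n/n^{3/2}$. Then $\ell_n/n^2\ge\ell_N/N^2$, and (\ref{record}) and (a) follow.

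Let $c<\infty$ and $\epsilon>0$. There is $C_\epsilon$ with $\ell_\nu\le(c+\epsilon)\nu^2+C_\epsilon$ for all $\nu$. Take a large $N$ with $\ell_N\ge(c-\epsilon)N^2$ and $\epsilon N^2\ge C_\epsilon$. Let $n$ be a maximum point of
$$\nu\mapsto\ell_\nu-(c+\epsilon)\nu^2+4\epsilon N\nu,$$
a function that tends to $-\infty$. The maximum is at least $2\epsilon N^2$. Hence $n\ge N/4$ and $\ell_n\ge(c-15\epsilon)n^2$. Moreover,
$$\ell_\nu-\ell_n\le c(\nu^2-n^2)+19\epsilon n|\nu-n|\qquad(\nu\le2n).$$
Letting $\epsilon\to0$, we obtain a sequence of indices that satisfies (a) and $\ell_n=(c+o(1))n^2$. For $2n/3\le\nu\le n$ the last inequality gives
$$\ell_\nu\le\ell_n-\tfrac32(n-\nu)\ell_n/n\le(\nu/n)^{3/2}\ell_n.$$
For $\nu<2n/3$ we have $\ell_\nu\le1.1c\nu^2+O(1)\le0.9c\sqrt n\,\nu^{3/2}+O(1)$. So (\ref{record}) holds for large $n$ in this sequence.

To prove (b), apply Lemma~\ref{L4} with $m=n-l$, $N=\infty$, all $b_j$ equal to a number $b\ge1$, and
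$$\log(1/r)=\frac{\ell_n}{n}\Big(1-\frac l{4n}\Big).$$
By (\ref{record}), condition (\ref{hyp}) holds if the convex function
$$\chi(\nu)=\frac{\nu^{3/2}}{\sqrt n}+\frac{\nu\log b}{c_0n}-(\nu-J)\Big(1-\frac l{4n}\Big)$$
is negative at $\nu=J+1$ and at $\nu=n-l$. As $n\to\infty$, these two values tend to $-1$ and to $J+(\log b)/c_0-l/4$. So (\ref{hyp}) holds when $l$ is large. After increasing $l$ further we get
$$|u^{(n-l)}_{n+\kappa}|\le r^{-n-\kappa}=\exp\Big(\ell_n+\big(\kappa-\tfrac l4+o(1)\big)\frac{\ell_n}n\Big)\le e^{\ell_n-Bn}.$$
It remains to take the coefficient of $x^{n+\kappa}$ in Lemma~\ref{L4}(b). A pair with $\ord y_j>1$ contributes nothing when $n$ is large. If $y_j=a_jx(1+\eta_j)$ with $a_j\ne0$, set $Q_j(\nu)=P_j(\nu)(1+\eta_j)^\nu$. By the binomial formula the coefficients of $Q_j$ are polynomials in $\nu$, and we obtain (\ref{bender}).
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}.} We first prove the following statement about Puiseux series.

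\smallskip
(A) {\it Let $y_1,\dots,y_k\in\PP$ be non-zero, with positive orders and leading coefficients $a_i$. If $|a_i/a_j|\notin\Lambda(h)$ whenever $i\ne j$ and $\ord y_i=\ord y_j$, then $\rho(y,h(y))\ge k$.}
\smallskip

We use induction on $k$, the case $k=0$ being trivial. Number the series so that $y_1$ has the least order and, among the series of that order, the greatest $|a_i|$. By Lemma~\ref{L2}(c) we may assume that $y_1=x$; the re-expansion preserves the hypothesis. Now $\ord y_j\ge1$, and we let $a_j$ denote the coefficient of $x$ in $y_j$. Thus $|a_j|<1$ for $j\ge2$.

Suppose that $\rho(y,h(y))<k$. By Lemma~\ref{L2}(b) there are a tuple $v^0=(h(x),w)$ of length less than $k$ and convergent germs with $y_j=Y_j(v^0)$ and $h(y_j)=Z_j(v^0)$ for $j\ge2$. If the zero $v^0$ of the germs $h\circ Y_j-Z_j$ is not isolated, then by Lemma~\ref{L3} there is a zero $v'$, arbitrarily close to $v^0$, with a polynomial entry. The series $y_j'=Y_j(v')$ have the same leading terms as the $y_j$, and
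$$\rho(y_2',\dots,y_k',h(y_2'),\dots,h(y_k'))\le\rho(v')\le k-2.$$
This contradicts the induction hypothesis. Therefore $h(x)$ is determined by the pairs $(h,y_j)$, $j\ge2$. Let $q=q(h)$. We distinguish three cases.

Case (i). $q=1$. Then $\log^+|h_n|=o(n^2)$. Since $|a_j|<1$, we have a contradiction with Lemma~\ref{L5}, applied to the single series $h$.

Case (ii). $1<q<\infty$. Apply Lemma~\ref{L6} to $h$, so that $q=e^{2c}$ and $e^{\ell_n}=|h_n|$. With $a_1=1$ and $Q_1=-1$, formula (\ref{bender}) becomes
\begin{equation}\label{sum}
\sum_{j=1}^k\ \sum_{s>-l}a_j^{n+s}\,Q_{j,\kappa-s}(n+s)\,h_{n+s}=O(e^{-Bn}|h_n|).
\end{equation}
Discard the indices with $Q_j=0$, and let $\alpha_j$ be the order of $Q_j$ in $x$. Choose $i$ so that $|a_i|q^{-\alpha_i}$ is maximal. Take $\kappa=\alpha_i$ and $e^{-B}<|a_i|$.

The term $(j,s)=(i,0)$ has modulus at least a positive constant times $|a_i|^n|h_n|$, because $Q_{i,\alpha_i}$ is a non-zero polynomial. A term $(j,s)$ occurs only if $s\le\alpha_i-\alpha_j$. By Lemma~\ref{L6}(a) its modulus is at most $(|a_j|q^s)^ne^{o(n)}|h_n|$, and
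$$|a_j|q^s\le|a_j|q^{\alpha_i-\alpha_j}\le|a_i|.$$
The equality $|a_j|q^s=|a_i|$ is excluded for $j\ne i$ by the hypothesis, and for $j=i$, $s<0$ because $q>1$. So the term $(i,0)$ dominates all the others and the right-hand side of (\ref{sum}). This is impossible.

Case (iii). $q=\infty$. Formula (\ref{sum}) holds again. Choose $i$ with $\alpha_i$ minimal and, subject to this, with $|a_i|$ maximal. Take $\kappa$ and $B$ as before. Every term other than $(i,0)$ has $s<0$, or has $s=0$ and $|a_j|<|a_i|$. By Lemma~\ref{L6}(a) the term $(i,0)$ dominates, which is again impossible. This proves (A).

We now deduce the theorem. A non-constant rational function has its modulus in a given countable set only on a set of measure zero. Hence, for almost every $s\in\CC^n$, the series $y_i(sx)$ satisfy the hypothesis of (A). Suppose that every $k$ entries of $u$ satisfy a non-zero convergent relation. For almost every $s$ these finitely many relations remain non-zero after the substitution $z=sx$. Then no $k$ entries of $u(sx)$ are free, which contradicts (A) and Lemma~\ref{L2}(a).

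Let $d=\dim u$ and $r=\rank(\partial y/\partial z)$, and let $N$ be the length of $u$. The ideal $\mathfrak q=\{F\in\CC\{U\}:F(u)=0\}$ is prime. By the Jacobian criterion there are $F_1,\dots,F_{N-d}\in\mathfrak q$ whose Jacobian matrix has a maximal minor $\Delta\notin\mathfrak q$. We may assume that $y_1,\dots,y_r$ have Jacobian rank $r$. Choose $s$ as above so that, in addition, $\Delta(u)\ne0$ and this rank is $r$ at the point $sx\in\PP^n$.

By the implicit function theorem there is $z'\in\PP^n$, arbitrarily close to $sx$, at which $y_1,\dots,y_r$ take polynomial values. The non-vanishing conditions and the leading terms persist. So $u'=u(z')$ satisfies $\rho(u')\ge k$. The differentials $dF_i(u')$ are independent and annihilate the vectors $\partial u/\partial z_j(z')$. Therefore $F_1,\dots,F_{N-d},U_1,\dots,U_r$ have independent differentials at $u'$, and their values there are polynomials. Complete them to a coordinate system by $d-r$ of the $U_i$. The inverse function theorem of Lemma~\ref{L1} gives $\rho(u')\le d-r$. Hence $d\ge k+r$. \qed

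\vspace{8pt}

\noindent{\it Proof of Theorem~\ref{T2}.} In this proof a {\it group} is a countable subgroup of $(0,\infty)$ that is closed under taking roots. Every countable subset of $(0,\infty)$ lies in a group. The last three paragraphs of the preceding proof apply with $D$ in place of $k$. So it suffices to prove the following statement.

\smallskip
(B) {\it There is a group $\Lambda$ such that $\rho(y,g_1(y_1),\dots,g_k(y_k))\ge D$ whenever $y_i=a_ix^{m_i}+\cdots\in\PP$, with $a_i\ne0$ and $m_i>0$, and the numbers $|a_i|^{1/m_i}$ are distinct modulo $\Lambda$.}
\smallskip

We use induction on $D$, the case $D=0$ being trivial. A substitution $x\mapsto x^\kappa$ makes the $m_i$ integers. There are countably many choices for them, so we may fix one. Replace $g_i(t)$ by $g_i(t^{m_i})$ and $y_i$ by $y_i^{1/m_i}$, and then replace each $g_i$ by a free subtuple that generates it. By Lemma~\ref{L2} we may thus assume that all $m_i=1$ and that $g_i$ is free, of length $d_i=\rho(g_i)$.

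\smallskip
{\it Step 1. There are numbers $\lambda_i\ge0$, not all zero, and a group $\Lambda_0$ containing the non-zero ones, with the following property. If $\lambda_i>0$, then $d_i>0$, and $g_i(x)$ is not determined by any pairs $(g_{i_j},y_j)$ with $\ord y_j=1$ for which $\lambda_{i_j}|a_j|<\lambda_i$ and the number $1$ and the $|a_j|$ are all distinct modulo $\Lambda_0$.}

If $\log^+|g_{i,n}|=o(n^2)$ for all $i$, this follows from Lemma~\ref{L5}. Otherwise we use Lemma~\ref{L6}. Fix a non-principal ultrafilter on $\cN$, and identify sequences that agree on one of its sets. Some entry $u$ of some $g_i$ satisfies $|u_n|=e^{\ell_n}$. Put $\lambda_i=1$ for this $i$, and let the other $\lambda$'s be zero.

Let $\mathcal E$ be the vector space spanned by the sequences $(n^bf_{n+s})_{n\in\cN}$, where $b\ge0$ and $s$ are integers and $f$ is an entry of one of the tuples. It has countable dimension. For non-zero $E,E'\in\mathcal E$, let $[E:E']\in[0,\infty]$ be the limit of $|E_n/E'_n|^{1/n}$ along the ultrafilter. The relation $[E:E']=1$ is an equivalence. Among finitely many inequivalent sequences one dominates the others, so they are linearly independent. Hence there are countably many classes, and countably many values $[E:E']$. Let $\Lambda_0$ contain the finite non-zero values.

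If $g_i(x)$ were determined by pairs as above, (\ref{bender}) with $\kappa=0$ would give
$$u_n-\sum_ja_j^nE_{j,n}=o(|u_n|),\qquad E_j\in\mathcal E.$$
For any two non-zero terms on the left, the $n$-th root of the modulus of their quotient has a limit different from $1$. So one term dominates, and the left-hand side has modulus at least $|u_n|/2$. This contradiction completes Step 1.

\smallskip
{\it Step 2.} Suppose that (B) fails for every group $\Lambda\supset\Lambda_0$. In each counterexample a unique index $i$ maximizes $\lambda_i|a_i|$. Some index occurs in this way for every $\Lambda$, since finitely many groups lie in a common one. Let this index be $1$, and write $h=g_1(x)$. By Lemma~\ref{L2}(c) we may take $y_1=x$.

By Lemma~\ref{L2}(b), every group $\Lambda\supset\Lambda_0$ then has a {\it configuration}. By this we mean a tuple $w$ of length less than $D-d_1$, together with convergent germs $Y_i,Z_i$ at $(h,w)$, $2\le i\le k$, such that
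\begin{itemize}
\item $Y_i(h,w)=a_ix+\cdots$ has order $1$, and $\lambda_i|a_i|<\lambda_1$;
\item the numbers $1,|a_2|,\dots,|a_k|$ are distinct modulo $\Lambda$;
\item $E=(g_i\circ Y_i-Z_i)_{i\ge2}$ vanishes at $(h,w)$.
\end{itemize}
For a given $\Lambda$ we always choose $w$ as short as possible. Then $w$ is an isolated zero of $E(h,\cdot)$. Indeed, otherwise there is a nearby zero with a polynomial entry, and substituting this entry into the $Y_i$ and $Z_i$ gives a shorter configuration. We attach to the configuration the ideal $I\subset\cA_h$ of Lemma~\ref{L3}(c).

\smallskip
{\it Step 3.} We construct groups $\Lambda_0\subset\Lambda_1\subset\cdots$ and a configuration for each $\Lambda_s$, $s\ge1$, with data $w^s,E^s,I_s$. The group $\Lambda_{s+1}$ will contain the numbers $|a_i|$ of the first $s$ configurations. We shall arrange that the ideals $K_s=I_1+\dots+I_s$, with $K_0=0$, increase strictly. As $\cA_h$ is Noetherian, this will finish the proof.

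Suppose that $s\ge0$ configurations have been chosen. We claim that $K_s$ vanishes on a non-constant arc $\gamma$ at $h$. This is clear if $s=0$, since $d_1>0$. Let $s\ge1$ and suppose that the claim is false. On an arc of common zeros of $E^1,\dots,E^s$ at $(h,w^1,\dots,w^s)$, the $h$-component is then constant. So are the other components, since each $w^j$ is an isolated zero of $E^j(h,\cdot)$. Thus $h$ is determined by the pairs $(g_i,Y_i(h,w^j))$ of all $s$ configurations. By construction, the number $1$ and the moduli of their leading coefficients are all distinct modulo $\Lambda_0$. This contradicts Step 1 and proves the claim.

By Lemma~\ref{L3}(b) there are $\tau_\nu\to0$ such that $h^\nu=\gamma(\tau_\nu)$ has positive order and a polynomial entry. Write $h^\nu=f^\nu(x^{1/\mu_\nu})$ with $f^\nu$ a tuple in $\mm$. Then $\rho(f^\nu)=\rho(h^\nu)<d_1$. The induction hypothesis gives a group for each system $f^\nu,g_2,\dots,g_k$. Let $\Lambda_{s+1}$ contain all these groups, the group $\Lambda_s$, and the numbers $|a_i|$ used so far. Take a configuration for $\Lambda_{s+1}$, with data $w,Y_i,Z_i,E,I_{s+1}$.

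Suppose that $I_{s+1}\subset K_s$. By Lemma~\ref{L3}(c), for large $\nu$ there is $w'$ close to $w$ with $E(h^\nu,w')=0$. The series $y_i'=Y_i(h^\nu,w')$ have the leading terms $a_ix$. So the induction hypothesis applies to the arguments $x^{1/\mu_\nu},y_2',\dots,y_k'$, and
\begin{align*}
\rho(h^\nu)+D-d_1&\le\rho\big(y_2',\dots,y_k',h^\nu,g_2(y_2'),\dots,g_k(y_k')\big)\\
&\le\rho(h^\nu,w')<\rho(h^\nu)+D-d_1.
\end{align*}
This is absurd. Hence $K_{s+1}\ne K_s$, as required. \qed

\vspace{8pt}

A convergent series cannot belong to an analytically independent family. Theorem~\ref{T1} therefore has the following consequence, of Lindemann-Weierstrass type.

\begin{Corollary}\label{C1}
Let $h\in\mm$ be divergent, and let $y_i=a_it^{m_i}+\cdots\in\mm$, $a_i\ne0$, be convergent. Suppose that $|a_i/a_j|\notin\Lambda(h)$ whenever $i\ne j$ and $m_i=m_j$. Then $h(y_1),\dots,h(y_k)$ are analytically independent.
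\end{Corollary}

For rotations all the moduli are equal, and a separate argument is needed.

\begin{Theorem}\label{T3}
Let $h\in\mm$ be divergent. For almost every $(s_1,\dots,s_k)$ in the torus $|s_1|=\dots=|s_k|=1$, the series $h(s_1t),\dots,h(s_kt)$ are analytically independent.
\end{Theorem}

\begin{proof}
For each $K\ge4$, the numbers $((j+1)^2|h_j|)^{-1/(j-K)}$, $j>K$, have infimum $0$. By taking one that is smaller than all its predecessors, we find an arbitrarily small $r=r_K$ and an arbitrarily large $n=n_K$ such that
$$(j+1)^2|h_j|r^j\le r^K\quad(K<j\le n),\qquad\text{with equality for } j=n.$$
We require that $n_K$ increase, that $n\ge4K$, and that $r^{1/K}+\sum_{j\le K}|h_j|r^{j/K}\le1/K$.

Suppose that $F(t,u)=0$, where $u_i=h(s_it)$ and $F\ne0$ converges. After replacing $F$ by a derivative, we may assume that $\partial F/\partial U_i(t,u)=c_it^m+\cdots$ with $(c_1,\dots,c_k)\ne0$. Let $K>m$ be large, and write $u=H+T$, where $H$ is the part of degree at most $K$. Then $\sum_\beta F_\beta T^\beta=0$, where $F_\beta=\partial_U^\beta F(t,H)/\beta!$. By the Cauchy estimates on $|t|\le r^{1/K}$, the coefficient of $t^j$ in $F_\beta$ is bounded by $M^{|\beta|+1}r^{-j/K}$, with $M$ independent of $K$.

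Take the coefficient of $t^{n+m}$ in this identity and divide it by $h_n$. The term $\beta=0$ contributes $O(n^2r^{n/4})$. The linear terms contribute
$$\sum_ic_is_i^n+O\Big(\sum_{l\ge1}(l+1)^2r^{l-(m+l)/K}\Big).$$
The remaining terms involve only the $h_j$ with $j\le n$, so in them $T$ may be truncated at degree $n$. The norm $\sup_j(j+1)^2|w_j|r^j$ is submultiplicative up to an absolute constant, and the sum of these terms has norm $O(r^{2K})$. They therefore contribute $O(r^{K-m})$.

It follows that $\sum c_is_i^{n_K}\to0$ as $K\to\infty$. So the sequence $(s_1^{n_K},\dots,s_k^{n_K})$ is not dense in the torus. By Weyl's metric theorem on uniform distribution, this happens only on a set of measure zero.
\end{proof}

\section{Convergence on curves and functional equations}

For $k=1$, the hypothesis of the next theorem says that the restriction of $g$ to a line converges, as in Lelong's theorem. For $k>1$ no restriction is assumed to converge, and the relation may depend on the lines in an arbitrary way.

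\begin{Theorem}
Let $\mathbb K$ be $\RR$ or $\CC$, let $g\in\CC[[z]]$ with $g(0)=0$, and let $E\subset(\mathbb K^n)^k$ have positive outer measure. Suppose that $g(s_1t),\dots,g(s_kt)$ are analytically dependent for each $(s_1,\dots,s_k)\in E$. Then $g$ converges.
\end{Theorem}

\begin{proof}
Let $S$ be the set of all tuples for which the series are dependent. It is an $F_\sigma$ set, since the relations with a prescribed coefficient equal to $1$ and a prescribed geometric bound on all coefficients form a compact set.

Suppose that $g$ diverges. By \cite{LM}, $g(st)$ converges only for $s$ in a pluripolar set, which has measure zero in $\mathbb K^n$. For almost every $(s_1,\dots,s_k)$ we may therefore apply Theorem~\ref{T2} to the divergent series $g(s_it)$ and the arguments $y_i=c_it$. We find that $(c_1s_1,\dots,c_ks_k)\notin S$ for almost every $c\in\mathbb K^k$. By Fubini's theorem $S$ has measure zero, a contradiction.
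\end{proof}

\noindent{\bf Remark.} An analytic relation between $C^\infty$ functions passes to their Taylor series. So if a $C^\infty$ function $f$ near $0\in\RR^n$ satisfies the hypothesis above, then its Taylor series converges. If $f$ belongs to a quasianalytic class, then $f$ is analytic near the origin.

\medskip

The next theorem covers nonlinear $q$-difference and Mahler equations. It also covers equations in which the unknown series is composed with itself.

\begin{Theorem}\label{FE}
Let $h\in\mm$, and let $y_i=a_it^{m_i}+\cdots\in\mm$, $a_i\ne0$, where the pairs $(m_i,|a_i|)$, $1\le i\le k$, are distinct. Suppose that
$$F(t,h(y_1),\dots,h(y_k))=0,\qquad y_i=Y_i(t,h(y_1),\dots,h(y_k)),$$
where $F\ne0$ and the $Y_i$ converge. If $h$ diverges, then $q(h)=|a_i/a_j|^{1/m}$ for some positive integer $m$ and some $i\ne j$ with $m_i=m_j$. In particular, $h$ converges if the orders $m_i$ are distinct, or if $\log^+|h_n|=o(n^2)$.
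\end{Theorem}

\begin{proof}
The tuple $(h(y_1),\dots,h(y_k))$ is not free, and it generates the $y_i$. Hence $\rho(y,h(y))<k$. By (A), $|a_i/a_j|\in\Lambda(h)\setminus\{1\}$ for some pair with $m_i=m_j$.
\end{proof}

By the Maillet-Malgrange theorem \cite{Ma}, a formal solution of a non-trivial analytic ordinary differential equation is a Gevrey series. It therefore converges as soon as it also satisfies an equation as in Theorem~\ref{FE}. For linear equations, results of this kind go back to \cite{Bz1,Ra}.

Finally, divergence can cancel in a composition only for exceptional multipliers.

\begin{Corollary}
Let $g_1,\dots,g_k\in\mm$ be divergent, with $g_i'(0)\ne0$. There is a countable group $\Lambda\subset(0,\infty)$ such that
$$g_k\circ\varphi_{k-1}\circ g_{k-1}\circ\dots\circ\varphi_1\circ g_1$$
diverges for all convergent $\varphi_i\in\mm$ that satisfy $|\varphi_i'(0)\cdots\varphi_j'(0)|\notin\Lambda\cup\{0\}$ for $i\le j$.
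\end{Corollary}

\begin{proof}
Enlarge the group in (B) so that it contains the $|g_i'(0)|$. Put $y_1=x$ and $y_{i+1}=\varphi_i(g_i(y_i))$. These series satisfy the hypothesis of (B). If $g_k(y_k)$ converged, then all the $y_i$ and $g_i(y_i)$ would be generated by the $k-1$ series $g_i(y_i)$, $i<k$, contrary to (B).
\end{proof}

\section{Examples}

The following examples show that the exceptions in the theorems of Section~1 do occur.

\begin{Example}
For each $q$ with $1<q<\infty$, the whole group $\Lambda(h)$ may be needed in Theorem~\ref{T1}. The Tschakaloff series $h=\sum_{n\ge1}q^{n(n-1)/2}t^n$ has $q(h)=q$ and satisfies $h(t)=t(1+h(qt))$. Hence $h(t)$ is a polynomial in $t$ and $h(q^mt)$ for every $m\ge1$. \qed
\end{Example}

\begin{Example}
It is not enough that the $y_i$ be distinct, even when $q(h)=1$. Let $h=\sum_{n\ge0}n!\,t^{n+1}$ be the Euler series. The coefficient of $t^{n+1}$ in $h(t/(1-t))$ is $n!\sum_{i\le n}1/i!$, which differs from $e\cdot n!$ by less than $2$. So $h(t/(1-t))-e\,h(t)$ converges. This is an instance of \cite[Lemma 3.1]{RSS}. \qed
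\end{Example}

\begin{Example}
The group in Theorem~\ref{T2} may have to be non-trivial even for Gevrey series. Let $h$ be the Euler series, let $c>1$, and let $g_1=g_2=(h(t),h(ct))$. By (A) we have $\rho(g_i)=2$, so $D=4$. For $y_1=t$ and $y_2=ct$, only three different divergent series occur in $u$. Hence $\Lambda$ must contain $c$. \qed
\end{Example}

\begin{Example}
In contrast with the theorems of Lelong and of Fridman and Ma, the exceptional set in Theorem~\ref{T3} can have positive capacity. Let $h=\sum_{j\ge2}j^{n_j}t^{n_j}$ with $1\le n_2<n_3<\cdots$, and let
$$E=\{s:\ |s|=1,\ \ |s^{n_{j+1}-n_j}-1|\le j^{-n_j}\text{ for all } j\ge2\}.$$
For $s\in E$ the limit $c(s)=\lim s^{n_j}$ exists, and $|s^{n_j}-c(s)|\le2j^{-n_j}$. Thus $h$ diverges, but $h(st)-c(s)h(t)$ converges.

We choose the $n_j$ inductively. Given $n_j$, let $\chi_j\ge0$ be a smooth function on the unit circle, with mean $1$ and support in $|w-1|\le j^{-n_j}$. Put $\psi_1=1$ and $\psi_j(s)=\psi_{j-1}(s)\chi_j(s^{n_{j+1}-n_j})$. As $n_{j+1}\to\infty$, the function $\psi_j$ tends to $\psi_{j-1}$ weakly in $L^2$. So its mass $\hat\psi_j(0)$ and its logarithmic energy $\sum_{m\ge1}|\hat\psi_j(m)|^2/m$ tend to those of $\psi_{j-1}$. Take $n_{j+1}$ so large that both change by less than $2^{-j}$. A weak limit of the $\psi_j$ is then a non-zero measure of finite energy on $E$. Hence $E$ has positive capacity. \qed
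\end{Example}

\end{document}
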